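\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title{Limits of Markov Chains without Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner used an ultraproduct to attach a limiting chain to a sequence of finite reversible Markov chains with uniformly bounded mixing. We give a short proof by weak convergence. The chains are placed in $\ell^2$, where their stationary distributions are tight and their transition densities are bilinear forms. The Chapman--Kolmogorov equation then passes to the limit by Fatou's lemma and conservation of mass. One clause of the original statement, that the limit inherits the normalization of time, can fail; we give an example and the exact condition under which it holds. We also prove directly that the limit is unique.
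\end{abstract}

\maketitle

\section{Introduction}

Pick a few states of a large reversible Markov chain at random and record the transition densities between them. If these records converge in distribution along a sequence of chains, one would like a single chain, on a general state space, which produces the limiting records. Aldous \cite{AldousNote} conjectured that such a chain exists when the traces of the transition matrices stay bounded at each positive time. Towsner \cite{Towsner} constructed it using ultraproducts and Loeb measure, and showed that it is essentially unique. Aldous later asked for a standard proof \cite{AldousTalk}. Zhang \cite[\S1.3]{Zhang}, writing in December 2026, lists that question as open, and we know of no proof other than Towsner's. Here we give one which takes about a page and uses only textbook facts on weak convergence.

One point in the statement needs correcting. Time in the finite chains is scaled so that the trace at time $1$ equals $2$, and \cite[Theorem 3.4]{Towsner} asserts the same of the limit. This is false in general, since part of the trace can sit on states too rare to be sampled (Example \ref{ex:loss}). We prove all the other assertions of that theorem under its original hypotheses, and show that the normalization survives exactly when the return densities at time $1$ are uniformly integrable. Thus we obtain the full conclusion for every sequence for which it is true.

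Section \ref{sec:defs} contains the definitions, and Section \ref{sec:scaling} the example and the statement of the main result, Theorem \ref{thm:main}. Section \ref{sec:weak} lists the facts we quote, and Section \ref{sec:limit} is the proof. In Section \ref{sec:unique} we prove the accompanying uniqueness theorem. We do not treat the separate converse \cite[Theorem 3.5]{Towsner}, on approximating a given array by finite chains.

The idea of taking limits in the eigenfunction expansion is the starting point of \cite{Towsner}, and we keep it. Embedding spaces in $\ell^2$ by weighted eigenfunctions to obtain compactness is due to B\'erard, Besson and Gallot \cite{BBG}, for manifolds with curvature and diameter bounds; see also Kasue and Kumura \cite{KK}. Szegedy \cite{Szegedy} describes graph limits through convergence of eigenvalues and eigenspaces. Zhang \cite{Zhang} takes Towsner's limit as given and studies topologies on it, including ones induced by weighted embeddings in $\ell^2$. Our uniqueness argument adapts Vershik's proof of Gromov's reconstruction theorem \cite{Gromov,Vershik}; its Hilbert space form is familiar from spin glass theory \cite[Chapter 1]{Panchenko}.

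The proof in \cite{Towsner} builds a Loeb space and transfers integrals to it. It then checks the axioms by truncating the expansions and using orthonormality, and finally proves convergence of the arrays by a discretization. In our proof the densities converge pointwise, so the arrays converge at once. Positivity takes the place of orthonormality, which can in fact be lost in the limit: Fatou's lemma gives the Chapman--Kolmogorov equation as an inequality between two continuous probability densities, and these must then be equal.

\section{Chains and Arrays}\label{sec:defs}

The notions in this section come from \cite{Towsner}, except that we give a name to limit objects which need not be normalized.

\subsection{Finite Chains}

A \emph{finite chain} is a finite set $\Omega$ with an irreducible transition rate matrix $\Q$ which is reversible for its stationary distribution $\pi$; that is, $\pi(x)\Q(x,y)$ is symmetric in $x$ and $y$. Its \emph{mixing} at time $t$ is $G(t)=\operatorname{tr}e^{t\Q}$.

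\begin{definition}
A sequence of finite chains $\Omega_n,\Q_n$ is \emph{bounded} if $G_n(1)=2$ for all $n$ and $B_t:=\sup_n G_n(t)$ is finite for all $t>0$.
\end{definition}

\subsection{Limit Chains}

\begin{definition}\label{def:pseudo}
A \emph{weakly pseudofinite chain} is a probability space $(\Omega,\mathcal B,\pi)$ with measurable functions $p_t:\Omega^2\to[0,\infty)$, $t>0$, which satisfy the following for all $s,t>0$.
\begin{itemize}
\item (Stochasticity) $\int p_t(x,z)\,d\pi(z)=1$ for almost every $x$.
\item (Symmetry) $p_t(x,y)=p_t(y,x)$ for almost every $(x,y)$.
\item (Chapman--Kolmogorov) $p_{s+t}(x,y)=\int p_s(x,z)p_t(z,y)\,d\pi(z)$ for almost every $(x,y)$.
\item (Diagonal Chapman--Kolmogorov) The same equation holds with $y=x$ for almost every $x$.
\item (Boundedness) $G(t):=\int p_t(x,x)\,d\pi(x)$ is finite.
\item (Continuity) The map $t\mapsto p_t$ is continuous into $L^2(\pi\times\pi)$.
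\end{itemize}
The chain is \emph{pseudofinite} if it also satisfies
\begin{itemize}
\item (Normality) $G(1)=2$.
\end{itemize}
\end{definition}

\subsection{Density Arrays}

\begin{definition}
The \emph{density array} of a weakly pseudofinite chain is the family $\X_{a,b}(t)=p_t(\omega_a,\omega_b)$, where $\omega_0,\omega_1,\ldots$ are independent with law $\pi$. A sequence of arrays \emph{converges in distribution} if every finite list of entries $\X_{a,b}(t)$ converges jointly in distribution.
\end{definition}

Diagonal entries are included, so the array determines $G(t)=\E\,\X_{0,0}(t)$.

\section{Scaling and Normalization}\label{sec:scaling}

The transition densities of a finite chain are
\[p_t(x,y)=e^{t\Q}(x,y)/\pi(y).\]
They are non-negative, and they satisfy stochasticity, symmetry and Chapman--Kolmogorov at every point. They make the chain weakly pseudofinite, the two definitions of $G$ agree, and so a finite chain has a density array.

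Normality need not pass to a limit of such arrays.

\begin{example}\label{ex:loss}
For $n\geq 3$ let $\pi_n=(1-2/n,1/n,1/n)$ on three states, and let the chain resample its state from $\pi_n$ at rate $\log 2$. Then
\[p_{n,t}(x,y)=1-2^{-t}+2^{-t}\,\frac{\mathbf 1_{x=y}}{\pi_n(x)},\qquad G_n(t)=1+2^{1-t},\]
so the sequence is bounded. With probability tending to $1$, any fixed number of samples all equal the first state. Hence every entry of the array converges in probability to $1$. A chain with this limiting array has $G(t)=1$ for all $t$, and is not pseudofinite.

The same can happen with uniform distributions on growing state spaces. On $\{1,\ldots,n\}$, resample uniformly at rate $c_n=\log(2+(n-3)e^{-n})$. While in $\{3,\ldots,n\}$, also resample uniformly within that set at rate $n$. Then $G_n(t)=1+e^{-c_nt}(2+(n-3)e^{-nt})$, so the sequence is bounded, and for each $t$ we have $p_{n,t}(x,y)\to1$ uniformly over $x,y\geq3$.
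\end{example}

The step of \cite{Towsner} which fails here is the claim in its Section 5 that the limiting eigenfunctions have norm $1$. That claim rests on the last clause of \cite[Theorem 4.1]{Towsner}, which needs the products being integrated to be uniformly integrable.

\subsection{Statement of the Main Result}

\begin{theorem}\label{thm:main}
Let $\Omega_n,\Q_n$ be a bounded sequence with density arrays $\X^{(n)}$.
\begin{enumerate}
\item A subsequence of $\X^{(n)}$ converges in distribution to the density array $\X$ of a weakly pseudofinite chain with $G(1)\leq2$. Its state space is a closed subset of $\ell^2$, each $p_t$ is continuous, and the first four axioms hold at every point.
\item Suppose the whole sequence $\X^{(n)}$ converges in distribution. Then its limit is $\X$, and the following are equivalent:
\begin{enumerate}
\item the chain in \textup{(1)} is pseudofinite;
\item some pseudofinite chain has density array $\X$;
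\item $\E\,\X_{0,0}(1)=2$;
\item the random variables $\X^{(n)}_{0,0}(1)$ are uniformly integrable.
\end{enumerate}
\end{enumerate}
\end{theorem}

The conclusion of \cite[Theorem 3.4]{Towsner} is (b). Condition (c) is one of the axioms for an abstract ``Markov chain density array'' in \cite{Towsner}. So if the hypothesis of that theorem is read as convergence within this class of arrays, Theorem \ref{thm:main} yields it word for word. Condition (d) holds, for instance, for chains with a transitive symmetry group, where $\X^{(n)}_{0,0}(1)$ is the constant $2$.

\section{Weak Convergence}\label{sec:weak}

We quote the following classical facts \cite[Theorems 5.1, 6.7, 2.1 and 3.4--3.6]{Billingsley}.

\begin{theorem}\label{thm:tools}
Let $\mu_n,\mu$ be Borel probability measures on a complete separable metric space.
\begin{enumerate}
\item \textup{(Prokhorov)} If for each $\epsilon>0$ there is a compact $K$ with $\mu_n(K)\geq1-\epsilon$ for all $n$, then a subsequence of $\mu_n$ converges weakly to a probability measure.
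\item \textup{(Skorokhod)} If $\mu_n\to\mu$ weakly, there are random elements $Z_n,Z$ on one probability space, with laws $\mu_n,\mu$, such that $Z_n\to Z$ almost surely.
\item If $\mu_n\to\mu$ weakly and $O$ is open, then $\liminf\mu_n(O)\geq\mu(O)$.
\item If non-negative integrable random variables $Y_n$ converge in distribution to $Y$, then $\E Y_n\to\E Y<\infty$ if and only if the $Y_n$ are uniformly integrable. This is the case when $\sup_n\E Y_n^2<\infty$.
\end{enumerate}
\end{theorem}

The \emph{support} of $\mu$ is the set of points all of whose neighborhoods have positive measure. It is closed and has measure $1$. A continuous non-negative function on the support with integral $0$ vanishes identically.

\section{Constructing the Limit}\label{sec:limit}

Let $\Omega_n,\Q_n$ be a bounded sequence. By reversibility, $\Q_n$ has an orthonormal eigenbasis $\nu_{n,1},\nu_{n,2},\ldots$ in the real space $L^2(\pi_n)$. Order it so that the corresponding eigenvalues of $e^{\Q_n}$ are $1=\lambda_{n,1}\geq\lambda_{n,2}\geq\cdots>0$, and put $\lambda_{n,i}=0$ and $\nu_{n,i}=0$ for $i>|\Omega_n|$. Then
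\[p_{n,t}(\omega,\omega')=\sum_{i\geq1}\lambda_{n,i}^t\,\nu_{n,i}(\omega)\nu_{n,i}(\omega'),\qquad G_n(t)=\sum_{i\geq1}\lambda_{n,i}^t.\]
Since the eigenvalues decrease, $i\lambda_{n,i}^{t/5}\leq G_n(t/5)\leq B_{t/5}$, and so
\begin{equation}\label{eq:decay}
0\leq i^4\lambda_{n,i}^t\leq B_{t/5}^5/i.
\end{equation}

Identify each $\omega\in\Omega_n$ with the point $(i^{-2}\nu_{n,i}(\omega))_{i\geq1}$ of $\ell^2$. Distinct states give distinct points, since the $\nu_{n,i}$ span all functions on $\Omega_n$. Now $\pi_n$ is a measure on $\ell^2$ with
\begin{equation}\label{eq:moment}
\int\sum_i i^2x_i^2\,d\pi_n(x)\leq\sum_i i^{-2}\leq2,
\end{equation}
and the transition density is the restriction to $\Omega_n^2$ of the bilinear form
\[p_{n,t}(x,y)=\sum_i i^4\lambda_{n,i}^t\,x_iy_i.\]

The ellipsoid $\{x:\sum_i i^2x_i^2\leq R\}$ is compact in $\ell^2$, and by \eqref{eq:moment} it has $\pi_n$-measure at least $1-2/R$. By Prokhorov's theorem and a diagonal argument, we may pass to a subsequence along which $\pi_n\to\pi$ weakly and $\lambda_{n,i}\to\lambda_i\in[0,1]$ for each $i$. Let $\Omega$ be the support of $\pi$, with its Borel sets, and define
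\[p_t(x,y)=\sum_i i^4\lambda_i^t\,x_iy_i.\]
This will be the limit chain.

By \eqref{eq:decay}, the coefficients $i^4\lambda_{n,i}^t$ are bounded and converge to $i^4\lambda_i^t$ uniformly in $i$. So $p_t$ is a bounded bilinear form on $\ell^2$, and $p_{n,t}\to p_t$ in norm. In particular, for every $t>0$,
\begin{equation}\label{eq:conv}
p_{n,t}(u_n,v_n)\to p_t(x,y)\quad\text{whenever }u_n\to x\text{ and }v_n\to y\text{ in }\ell^2.
\end{equation}

We apply \eqref{eq:conv} to two kinds of sequences. First, every $x\in\Omega$ is a limit of points $u_n\in\Omega_n$: by Theorem \ref{thm:tools}(3), each open ball around $x$ meets $\Omega_n$ for all large $n$. It follows that $p_t$, which is visibly symmetric, is non-negative on $\Omega^2$. Second, Skorokhod's theorem gives random points $Z_n,Z$ with laws $\pi_n,\pi$ and $Z_n\to Z$ almost surely. By \eqref{eq:moment} and Fatou's lemma, $\E\|Z\|^2\leq2$.

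\begin{lemma}[Stochasticity]\label{lem:stoch}
For all $t>0$ and $x\in\Omega$, $\int p_t(x,z)\,d\pi(z)=1$.
\end{lemma}
\begin{proof}
Take $u_n\in\Omega_n$ tending to $x$. The non-negative variables $p_{n,t}(u_n,Z_n)$ have mean $1$ and converge almost surely to $p_t(x,Z)$. Their second moments equal $p_{n,2t}(u_n,u_n)$, which is bounded in $n$ by \eqref{eq:conv}. By Theorem \ref{thm:tools}(4), $\E\,p_t(x,Z)=1$.
\end{proof}

\begin{lemma}[Chapman--Kolmogorov, both forms]
For all $s,t>0$ and $x,y\in\Omega$,
\[p_{s+t}(x,y)=\int p_s(x,z)p_t(z,y)\,d\pi(z).\]
\end{lemma}
\begin{proof}
Take $u_n,v_n\in\Omega_n$ tending to $x,y$. By \eqref{eq:conv} and Fatou's lemma,
\begin{align*}
\E\bigl[p_s(x,Z)p_t(Z,y)\bigr]&\leq\liminf_n\E\bigl[p_{n,s}(u_n,Z_n)p_{n,t}(Z_n,v_n)\bigr]\\
&=\liminf_n p_{n,s+t}(u_n,v_n)=p_{s+t}(x,y).
\end{align*}
Fix $x$ and view the two ends of this inequality as functions of $y\in\Omega$. Both have $\pi$-integral $1$, by Lemma \ref{lem:stoch} and Tonelli's theorem. Both are continuous, being restrictions of bounded linear functionals; on the left this uses $\E\|Z\|^2\leq2$. Since $\Omega$ is the support of $\pi$, they agree on all of $\Omega$.
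\end{proof}

\begin{lemma}[Boundedness and continuity]
We have $G(t)\leq B_t$, and $t\mapsto p_t$ is continuous into $L^2(\pi\times\pi)$.
\end{lemma}
\begin{proof}
By \eqref{eq:conv} and Fatou's lemma, $G(t)=\E\,p_t(Z,Z)\leq\liminf_n G_n(t)\leq B_t$. Next, since $\E\|Z\|^2\leq2$,
\[\|p_s-p_t\|_{L^2(\pi\times\pi)}\leq2\sup_i i^4|\lambda_i^s-\lambda_i^t|.\]
Each term in the supremum tends to $0$ as $s\to t$. For $s\geq t/2$, the $i$-th term is at most $i^4\lambda_i^{t/2}\leq B_{t/10}^5/i$ by \eqref{eq:decay}. So the supremum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $(\Omega,\pi),p_t$ is weakly pseudofinite, with $G(1)\leq B_1=2$. For $a=0,1,\ldots$ take independent copies $(Z^a,(Z_n^a)_n)$ of $(Z,(Z_n)_n)$. Then $p_{n,t}(Z_n^a,Z_n^b)$ and $p_t(Z^a,Z^b)$ are realizations of the arrays $\X^{(n)}$ and $\X$. By \eqref{eq:conv}, almost surely the first converges to the second for all $a,b,t$ at once. This proves (1).

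If the original sequence of arrays converges, it has the same limit as our subsequence. Every chain with array $\X$ has $G(1)=\E\,\X_{0,0}(1)$, so (a), (b) and (c) are equivalent. Finally, the variables $\X^{(n)}_{0,0}(1)$ have mean $2$ and converge in distribution to $\X_{0,0}(1)$, so (c) is equivalent to (d) by Theorem \ref{thm:tools}(4).
\end{proof}

\section{Uniqueness of the Limit}\label{sec:unique}

Splitting a state into indistinguishable copies does not change the density array, so uniqueness requires a reduced form of the chain. Towsner proves it for such chains \cite[Theorem 7.5]{Towsner} by appeal to the uniqueness theorem for graph limits \cite{BCL}, and suggests that the distributions of the eigenfunctions could be compared directly. We make that comparison here. Normality is not needed.

Let $(\Omega,\mathcal B,\pi),p_t$ be any weakly pseudofinite chain. Symmetry and diagonal Chapman--Kolmogorov give
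\[p_t(x,x)=\|p_{t/2}(x,\cdot)\|_{L^2(\pi)}^2\quad\text{for almost every }x,\]
and hence $\|p_{t/2}\|^2_{L^2(\pi\times\pi)}=G(t)<\infty$. So the $p_t$ are the kernels of commuting self-adjoint Hilbert--Schmidt operators, which have a common orthonormal eigenbasis. The eigenvalue of each basis vector is a continuous function $m(t)$ with $m(s+t)=m(s)m(t)$, so it is either identically $0$ or $\lambda^t$ with $\lambda>0$.

List the vectors of the second kind as $(\nu_i)_{i\in I}$, with $I$ an initial segment of the positive integers and $\lambda_1\geq\lambda_2\geq\cdots>0$. Then $\sum_i\lambda_i^t=G(t)$, and for each $t$
\begin{equation}\label{eq:expansion}
p_t(x,y)=\sum_{i\in I}\lambda_i^t\,\nu_i(x)\nu_i(y)
\end{equation}
for almost every $(x,y)$. By the preceding display and Parseval's identity, \eqref{eq:expansion} also holds with $y=x$ for almost every $x$.

\begin{definition}
Fix measurable versions of the $\nu_i$. The \emph{type} of $x\in\Omega$ is $\tau(x)=(\sqrt{\lambda_i}\,\nu_i(x))_{i\in I}$. Let $\mu$ be the law of $\tau$, and let $S$ be its support in $\mathbb R^I$ with the product topology. The chain is \emph{twin-free} if $\tau$ is injective, \emph{saturated} if the range of $\tau$ contains $S$, and \emph{minimal} if $\tau$ generates $\mathcal B$.
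\end{definition}

Apart from the harmless factors $\sqrt{\lambda_i}$, the first two notions are those of \cite[Definition 7.1]{Towsner}, where the points of $S$ are called wide types. The third is the hypothesis on $\mathcal B$ in \cite[Theorem 7.5]{Towsner}, the kernels being identified with the series \eqref{eq:expansion}. Every chain has the same array as one with all three properties. Indeed, take $(S,\mu)$ with kernels $\sum_i\lambda_i^{t-1}u_iv_i$, replaced by $0$ where the series diverges or is negative.

Below, primes refer to a second chain.

\begin{lemma}\label{lem:types}
Suppose the density arrays of two weakly pseudofinite chains have the same distribution. Then $I=I'$ and $\lambda_i=\lambda_i'$ for all $i$. Moreover $\mu'$ is the image of $\mu$ under a map $U$ which acts by an orthogonal matrix on each finite block of coordinates $\{i:\lambda_i=\lambda\}$.
\end{lemma}
\begin{proof}
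Since $\sum_i\lambda_i<\infty$, we may regard $\mu$ as a measure on $\ell^2(I)$. By orthonormality, its second moment operator $C=\int v\otimes v\,d\mu(v)$ is $\operatorname{diag}(\lambda_i)$. This operator is injective, so no proper closed subspace carries $\mu$. The same holds for $\mu'$ and $C'$.

By \eqref{eq:expansion}, $(\X_{a,b}(1))$ is almost surely the Gram matrix of an i.i.d.\ sequence $(v_a)$ with law $\mu$. It has the same distribution as the Gram matrix of an i.i.d.\ sequence $(v_a')$ with law $\mu'$. Couple the sequences so that the two matrices are equal, by drawing the matrix first and then each sequence from its conditional distribution. The empirical measures of an i.i.d.\ sequence in a separable metric space converge weakly to its law almost surely \cite[Theorem 11.4.1]{Dudley}. Fix an outcome for which this holds for both sequences and the Gram matrices agree.

The closed span of the $v_a$ carries the empirical measures, hence carries $\mu$, and so is all of $\ell^2(I)$. Likewise the $v'_a$ span a dense subspace of $\ell^2(I')$. Therefore $v_a\mapsto v_a'$ extends to a linear isometry $U$ of $\ell^2(I)$ onto $\ell^2(I')$. It matches the empirical measures, so it takes $\mu$ to $\mu'$, and hence $UCU^{-1}=C'$. Thus $C$ and $C'$ have the same eigenvalues with the same finite multiplicities, and $U$ matches their eigenspaces.
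\end{proof}

\begin{theorem}
Suppose two weakly pseudofinite chains are twin-free, saturated and minimal, and their density arrays have the same distribution. Then there is a measure-preserving bijection $\phi$, with measurable inverse, between subsets of $\Omega$ and $\Omega'$ of measure $1$. For each $t$ it satisfies $p_t'(\phi(x),\phi(y))=p_t(x,y)$ for almost every $(x,y)$, and also with $y=x$ for almost every $x$.
\end{theorem}
\begin{proof}
Since its blocks are finite, the map $U$ of Lemma \ref{lem:types} is a homeomorphism of $\mathbb R^I$. It takes $\mu$ to $\mu'$, and therefore $S$ onto $S'$. By the three hypotheses, $\tau$ restricts to a measure-preserving bijection from $\tau^{-1}(S)$ onto $S$ with measurable inverse, and similarly for $\tau'$. Put $\phi=(\tau')^{-1}\circ U\circ\tau$ on $\tau^{-1}(S)$. The right side of \eqref{eq:expansion} is $\sum_i\lambda_i^{t-1}\tau(x)_i\tau(y)_i$, and $U$ preserves the contribution of each block to this sum.
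\end{proof}

\begin{thebibliography}{99}

\bibitem{AldousNote}
D. Aldous, \emph{Note: a conjectured compactification of some finite reversible MCs}, \url{https://www.stat.berkeley.edu/~aldous/Talks/MCcompact.pdf}.

\bibitem{AldousTalk}
D. Aldous, \emph{Limits for processes over general networks}, lecture slides, 2018, \url{https://www.stat.berkeley.edu/~aldous/Research/OP/talk_towsner_2018.pdf}.

\bibitem{BBG}
P. B\'erard, G. Besson and S. Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. \textbf{4} (1994), 373--398.

\bibitem{Billingsley}
P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BCL}
C. Borgs, J. Chayes and L. Lov\'asz, \emph{Moments of two-variable functions and the uniqueness of graph limits}, Geom. Funct. Anal. \textbf{19} (2010), 1597--1619.

\bibitem{Dudley}
R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

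\bibitem{Gromov}
M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999, Chapter $3\frac12$.

\bibitem{KK}
A. Kasue and H. Kumura, \emph{Spectral convergence of Riemannian manifolds}, T\^ohoku Math. J. \textbf{46} (1994), 147--179.

\bibitem{Panchenko}
D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.

\bibitem{Szegedy}
B. Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, arXiv:1003.5588.

\bibitem{Towsner}
H. Towsner, \emph{Limits of sequences of Markov chains}, Electron. J. Probab. \textbf{20} (2015), no.~77, 1--23. References are to the arXiv version, arXiv:1404.3815.

\bibitem{Vershik}
A. M. Vershik, \emph{Random metric spaces and universality}, Russian Math. Surveys \textbf{59} (2004), no.~2, 259--295.

\bibitem{Zhang}
J. Zhang, \emph{Topological realization, Ray--Knight compactification, and branch-point obstructions for pseudofinite reversible Markov chains}, arXiv:2612.34790.

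\end{thebibliography}

\end{document}
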